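# Stationary Equilibrium Can Require Sunspots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffie, Geanakoplos, Mas-Colell and McLennan (1994) proved that stochastic overlapping generations economies have ergodic Markov equilibria if prices may depend on a sunspot. We show that the sunspot cannot be removed. We construct a smooth exchange economy with time-separable homothetic preferences and one Lucas tree. It has equilibria without sunspots, but none of them is stationary. In every stationary equilibrium, the current price has an atomless distribution conditional on all past prices and the entire path of fundamentals. The construction works for finitely many shocks and for continuously distributed shocks.

> Can extrinsic uncertainty ("animal spirits," "market psychology," "sunspots," …) play a significant role in rational expectations equilibrium models? [Cass and Shell (1983)]

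## 1. Introduction

Cass and Shell answered their question in the affirmative: prices can respond to a signal that has no effect on tastes or endowments. The usual reaction of a modeler is to select an equilibrium that ignores such signals. A modeler who wants to compare theory with time series also asks that the equilibrium be stationary. This paper shows that the two demands can be incompatible.

The general existence theory is due to Duffie, Geanakoplos, Mas-Colell and McLennan (1994), henceforth DGMM. They call a Markov equilibrium *spotless* if tomorrow's state is determined by today's state and tomorrow's fundamental shock. With finitely many shocks they obtain a spotless equilibrium, but no invariant distribution for it. To obtain an ergodic equilibrium they let the economy randomize among continuation equilibria, which introduces a sunspot. Their results leave open whether one equilibrium can always be both spotless and ergodic.

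We show that the answer is no in the overlapping generations model. The example has six goods and six types of two-period lived agents. The only fundamental shock is a small transfer between two young types. Adding lagged prices or quantities to the state does not restore existence. Neither does a sunspot with countably many values, or a fundamental shock with a smooth density.

The idea is to make the wealth distribution carry a record of the past. Market clearing allows many continuations of this record, but it excludes any continuation that would make the record too predictable. A path without sunspots can avoid this restriction by approaching the set of records forever without reaching it. A stationary path cannot.

## 2. Literature Review

Grandmont and Hildenbrand (1974) derived invariant distributions from continuous equilibrium selections. Blume (1982) replaced continuity by convexity of a set of transition probabilities, and DGMM extended this method to rational expectations. Santos and Peralta-Alva (2010) obtain a distribution that is invariant for an equilibrium correspondence. In our economy such a distribution exists, although no selection has one. Pierri (2021) gives sufficient conditions for ergodic selections in a class of infinite-horizon economies with uncountably many shocks.

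The closest negative results restrict the state space. Spear (1985) showed that equilibria with a short memory of shocks typically fail to exist when there are several goods. Kubler and Polemarchakis (2004) gave economies with no equilibrium that is recursive in shocks and portfolios, while Citanna and Siconolfi (2010) gave conditions for generic existence. Our economy has a recursive equilibrium. What fails is stationarity, whatever the length of memory. We know of no earlier economy with this property.

Ochs and Oseledets (1999) showed that a continuous random map of a ball need not have a random fixed point. However, a continuous law of motion on a compact set, driven by Feller shocks, always has an invariant distribution. A different obstruction is therefore needed here.

That closed constraints on a sequence can force positive entropy goes back to Hahn and Katznelson (1967). Our constraint adapts the betting argument of Ville (1939) and the potential method used by Miller (2012) for Levin's everywhere complex sequences; see also Rosenfeld and Shen (2025). Wealth in that argument follows the multiplicative rule of Kelly (1956), with an inflow of newborn traders as in Bouchaud and Farmer (2020).

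Our construction of preferences is in the tradition of Mantel (1976), Mas-Colell (1977) and Boldrin and Montrucchio (1986). We give it explicitly, because we must identify all the rational expectations equilibria of an infinite-horizon economy.

## 3. An Economy with Overlapping Generations

### 3.1 Shocks, agents and markets

The fundamental shock $z_t$ is a Markov chain on a compact set $Z\subset[0,1]$, with kernel $P$.

**Assumption 1.** The map $z\mapsto P(z,\cdot)$ is weakly continuous. There are a constant $C\ge1$ and a probability $\pi$ on $Z$, not a point mass, such that $C^{-1}\pi\le P(z,\cdot)\le C\pi$ for all $z$.

This covers every nondegenerate i.i.d. shock on $[0,1]$. It also covers every finite chain with at least two states and positive transition probabilities.

There are six perishable goods. Write $\mathbf 1=(1,\dots,1)$, let $e_i$ be the $i$th unit vector, and put $\gamma=e_5-e_6$. One agent of each type $i=1,\dots,6$ is born at each date. Her endowment is
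$$
e_i+(2+\varepsilon\gamma_i z_t)\mathbf 1\ \text{ when young},\qquad \mathbf 1\ \text{ when old},
$$
where $0<\varepsilon<1/2$. She maximizes $u_i(c)+\mathbb E_t\,\bar u_i(c')$, where $c$ and $c'$ are her bundles when young and old.

A tree in unit supply pays $5\cdot\mathbf 1$ each period, so total supply is always $24\cdot\mathbf 1$. A young agent buys $\theta_{i,t}\ge0$ shares at the price $Q_t$. When old she collects the dividend and sells them. Goods prices $p_t$ are normalized to lie in the open unit simplex $\Delta$.

**Definition 1 (Equilibrium).** Let $(\mathcal F_t)_{t\ge0}$ be any filtration to which $z_t$ is adapted and under which $z_{t+1}$ has conditional law $P(z_t,\cdot)$. Let the initial holdings $\theta_{-1}$ be $\mathcal F_0$-measurable. An equilibrium is an adapted process of prices, consumption and portfolios at which all agents optimize and all markets clear.

The filtration may contain any extrinsic information. Let $s_t$ list the shock, prices, consumption, and incoming and outgoing portfolios at date $t$. Any number of their lags may be added.

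**Definition 2 (Stationary and spotless equilibria).** An equilibrium is *stationary* if $(s_t)$ is a stationary process. It is an *ergodic Markov equilibrium* if $(s_t)$ is also Markov and ergodic. It is *spotless* if $s_{t+1}=\Psi(s_t,z_{t+1})$ for a measurable function $\Psi$.

We extend stationary processes to negative dates in the usual way.

### 3.2 The main result

**Theorem 1.** *For every shock process satisfying Assumption 1, there are $\varepsilon>0$ and utilities $u_i,\bar u_i$ on $\mathbb R^6_{++}$ that are $C^\infty$, strictly increasing and homothetic, with negative definite Hessians, such that:*

*(a) The economy has a spotless equilibrium starting from equal holdings.*

*(b) It has an ergodic Markov equilibrium.*

*(c) In every stationary equilibrium, the conditional distribution of $p_0$ given $(p_t)_{t<0}$ and $(z_t)_{t\in\mathbb Z}$ is almost surely atomless.*

*(d) No stationary equilibrium is spotless. More generally, none satisfies $s_{t+1}=\Psi(s_t,z_{t+1},\zeta_{t+1})$ with $\zeta_{t+1}$ taking countably many values.*

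The proof has three parts. Section 4 defines a closed constraint that only unpredictable stationary processes can obey. Section 5 extends it to a convex-valued law of motion on a disk without adding stationary solutions. Section 6 chooses preferences that make this the equilibrium law of motion of the wealth distribution.

## 4. A Constraint That Forces Unpredictability

Let $A=\{0,1\}^{\mathbb N}$, let $\nu$ be the fair coin-tossing measure on $A$, and let $\iota:A\to[0,1]$ send a binary expansion to its value.

A *record* is a pair $(w,a)\in A^2$. The entry $w$ names the shock $\iota(w)$, and we call $a$ the *signal*. A *history* is a sequence of records with the most recent first. Histories form a Cantor space $H=(A^2)^{\mathbb N}$. Write $h*(w,a)$ for the history obtained by adding a new record to $h$.

A *forecast rule* is a continuous function $f:H\times[0,1]\times A\to(0,\infty)$ with $\int f(h,z,a)\,\nu(da)=1$ for all $(h,z)$. Fix a sequence $f_1,f_2,\dots$ that is uniformly dense among forecast rules.

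Imagine bettors who stake their wealth on the signal at odds $\nu$. They are an accounting device and are not agents of the economy. Each period a bettor who follows $f_j$ enters with wealth $2^{-j}$, and every incumbent consumes half of her wealth. The wealth held under rule $j$ by the last $N$ cohorts is defined by $W_j^0=0$ and
$$
W_j^{N+1}\big(h*(w,a)\big)=2^{-j}+\tfrac12\, f_j(h,\iota(w),a)\,W_j^N(h). \tag{1}
$$
These functions increase with $N$. Put $W_j=\lim_N W_j^N$ and $W=\sum_jW_j$. We admit only histories in which total wealth is at most two:
$$
K=\{h:W(h)\le2\},\qquad R(h,z)=\{h*(w,a)\in K:\ \iota(w)=z,\ a\in A\}.
$$

**Proposition 1.** *The set $K$ is nonempty and compact. The correspondence $R:K\times[0,1]\rightrightarrows K$ has nonempty values and a closed graph. Suppose $(h_t,z_t)$ is stationary and $h_t\in R(h_{t-1},z_t)$. Then the conditional law of the newest signal $a_t$ given $(h_{t-1},z_t)$ is almost surely absolutely continuous with respect to $\nu$.*

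The proof is in Appendix A. Because the odds are fair, some signal always keeps total wealth under the cap. If the signal were too predictable, some bettor's wealth would grow without bound.

## 5. A Law of Motion on the Disk

Portfolios range over a convex set, so a law of motion on $K$ alone is not enough. Let $D$ be the closed unit disk in $\mathbb R^2$. From now on we identify $K$ with a homeomorphic copy in the unit circle.

**Proposition 2.** *There is a correspondence $\Gamma:D\times[0,1]\rightrightarrows D$ with a closed graph and nonempty convex values such that:*

*(i) $\Gamma(k,z)\cap K=R(k,z)$ for $k\in K$.*

*(ii) If $y_t$ is adapted to a filtration as in Definition 1, $(y_t,z_t)$ is stationary, and $y_t\in\Gamma(y_{t-1},z_t)$, then $y_t\in K$ almost surely.*

The proof is in Appendix B. We place inside the disk a countable ladder whose rungs approach $K$. From any state outside $K$, a suitable shock puts the economy on the ladder. With probability at least one half it then climbs forever. States outside $K$ are therefore transient.

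## 6. Preferences, Prices and the Wealth Distribution

### 6.1 The choice of preferences

Describe a price $p\in\Delta$ by the five coordinates
$$
\xi_k=300\left(p_k-\tfrac16\right),\quad k=1,\dots,5,\qquad \xi=(y,v)\in\mathbb R^2\times\mathbb R^3 .
$$
Let $V_1,\dots,V_6$ be the vertices of $\Delta$ in these coordinates. Then
$$
\sum_ip_iV_i=\xi,\qquad \sum_iV_i=0,\qquad V_5-V_6=(0,0,0,0,300). \tag{2}
$$

The coordinate $y$ will be the new state. The coordinate $v$ will copy the old state and the shock. For $v\in\mathbb R^3$, let $\tilde\Gamma(v)$ be the value of $\Gamma$ at the point of $D\times[0,1]$ nearest to $(2v_1,2v_2,v_3)$.

**Lemma 1.** *There is a $C^\infty$ function $G:\mathbb R^5\to[0,\infty)$, convex in $y$, that vanishes exactly when $y\in\tilde\Gamma(v)$ and satisfies $\xi\cdot\nabla G(\xi)\ge|y|^2-|y|-3$.*

Choose a smooth, concave, nondecreasing $\chi:(0,\infty)\to(0,1]$ with $\chi(0+)=0$ and $\chi=1$ on $[1/12,\infty)$. Put
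$$
b=\tfrac1{12}\sum_{k=1}^6\log\chi(p_k).
$$
The function $b$ is concave and nonpositive. It vanishes on $\{|\xi|\le10\}$, where all six prices exceed $1/12$.

For small $\eta>0$, set $\varepsilon=\eta/300$ and define logarithmic price indices for the young and the old:
$$
\begin{aligned}
E_i&=b+\eta\left(16\,V_i\cdot\xi-\tfrac12|\xi|^2\right)+\eta^2\left(|\xi|^2-\tfrac12|v|^2-G(\xi)\right),\\
\bar E_i&=b+\eta^2\left(8\,(JV_i)\cdot\xi-\tfrac12|\xi|^2\right).
\end{aligned}\tag{3}
$$
Here $J$ is the linear map $J\xi=(0,0,\xi_1/2,\xi_2/2,0)$.

**Lemma 2.** *For all sufficiently small $\eta$, there are utilities $u_i,\bar u_i$ with the properties in Theorem 1 whose indirect utilities at expenditure $x$ and prices $p\in\Delta$ are $\log x-E_i(p)$ and $\log x-\bar E_i(p)$. The associated demand is $x\nabla L(p)$, where $L$ extends the relevant index to $\mathbb R^6_{++}$ by $L(\lambda p)=L(p)+\log\lambda$.*

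Both lemmas are proved in Appendix C. We fix such an $\eta<1$.

### 6.2 The set of all equilibria

Define
$$
m_{i,t}=p_{i,t}+\tfrac52+\varepsilon\gamma_iz_t,\qquad d_t=\left(\tfrac12y_{t-1},\,z_t\right)\in\mathbb R^3,
$$
with the convention $y_{-1}=3000\,(\theta_{1,-1}-\frac16,\ \theta_{2,-1}-\frac16)$.

**Proposition 3.** *In every equilibrium $Q_t=5$. Young agent $i$ spends $m_{i,t}/2$ on goods and buys $\theta_{i,t}=(m_{i,t}-1)/10$ shares. An adapted process $(p_t)$ is an equilibrium price process if and only if, at all dates,*
$$
\nabla G(\xi_t)+(0,\ v_t-d_t)=3\eta^{-2}\,\nabla b(\xi_t). \tag{4}
$$

In particular $y_t=3000\,(\theta_{1,t}-\frac16,\ \theta_{2,t}-\frac16)$. Thus $y_t$ measures the shares of the tree held by the first two types.

**Proposition 4.** *Every solution of (4) satisfies $|\xi_t|\le\frac12|y_{t-1}|+4$. If $|y_{t-1}|\le8$, then (4) is equivalent to $v_t=d_t$ and $y_t\in\tilde\Gamma(d_t)$. In particular, if $y_{t-1}\in D$, it is equivalent to*
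$$
v_t=d_t,\qquad y_t\in\Gamma(y_{t-1},z_t). \tag{5}
$$

The proofs are in Appendix D. The terms of order $\eta$ in (3) form a quadratic scoring rule (Brier 1950), and they cancel in aggregate demand. They make each young consumer's preferences strictly convex while leaving prices to be determined by the terms of order $\eta^2$. The past matters because the old differ in taste and their tastes are weighted by wealth.

## 7. Why Sunspots Cannot Be Avoided

### 7.1 Proof of Theorem 1

*Part (a).* Equal holdings give $y_{-1}=0$. Choose a Borel selection of $\Gamma$, which exists by the Kuratowski–Ryll-Nardzewski theorem, and use it to generate prices through (5). By Propositions 3 and 4 this is an equilibrium. Current variables depend only on the current shock and incoming portfolios, so it is spotless.

*Part (b).* We use the following case of the main theorem of DGMM. Let $S$ be a compact metric space. Let $\mathcal G$ be a correspondence from $S$ to the probabilities on $S$, with a closed graph and nonempty convex values. Then there is a stationary ergodic Markov chain whose transition law at each state $s$ of the chain belongs to $\mathcal G(s)$.

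Take $S=K\times Z$. Let $\mathcal G(k,z)$ consist of the laws of $(k',z')$ under which $z'\sim P(z,\cdot)$ and $k'\in R(k,z')$ almost surely. Its values are convex, and they are nonempty by measurable selection. Its graph is closed because $P$ is weakly continuous and $R$ has a closed graph.

Call the resulting chain $(y_t,z_t)$ and put $\xi_t=(y_t,d_t)$. Since $R\subset\Gamma$, this defines an equilibrium, with portfolios given at all dates by Proposition 3. The process $(s_t)$ is a factor of the chain, so it is stationary and ergodic. It is Markov because $s_t$ determines $(y_t,z_t)$, and $s_{t+1}$ is a function of $s_t$ and $(y_{t+1},z_{t+1})$.

*Part (c).* Take any stationary equilibrium. Let $M$ be the essential supremum of $|\xi_t|$, which is finite because $\Delta$ is bounded. Proposition 4 gives $M\le M/2+4$, so $M\le8$. The same proposition then gives $y_t\in D$, and hence (5), at all dates. By Proposition 2,
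$$
y_t\in K,\qquad y_t\in R(y_{t-1},z_t).
$$

The history $y_{-1}$ contains all earlier histories and all shocks before date zero. Conditioning on $(y_{-1},z_0)$ is therefore the same as conditioning on $(p_t)_{t<0}$ and $(z_t)_{t\le0}$. By Definition 1, later shocks are conditionally independent of all variables dated zero or earlier, given $z_0$. Adding them to the conditioning does not change the law of the signal $a_0$.

By Proposition 1 that law is absolutely continuous with respect to $\nu$, so it is atomless. Since $a_0$ is a function of $p_0$, the conditional law of $p_0$ is atomless too.

*Part (d).* By Proposition 3, $s_{-1}$ is a function of past prices and shocks. Under the stated representation, the conditional law in (c) would be carried by a countable set. This contradicts (c). ∎

### 7.2 What would a simulation show?

The spotless equilibrium of part (a) can be simulated with no extrinsic randomness. Its long-run statistics are nevertheless those of sunspot equilibria.

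**Corollary 1.** *Take any equilibrium with $y_{-1}\in D$. Almost surely, the empirical distributions*
$$
\frac1n\sum_{t=0}^{n-1}\delta_{(z_{t+k},\,p_{t+k})_{k\ge0}}
$$
*have weak limit points. Each limit point is the law of a stationary equilibrium and therefore has property (c).*

The proof is in Appendix E.

### 7.3 The scope of the result

Fundamental uncertainty is essential to the construction. If $z$ were constant, Kakutani's theorem would give a fixed point of $\Gamma(\cdot,z)$, and hence a steady state.

Our state consists of current and past market variables. One could make a sunspot path look deterministic by adding a state variable that encodes its future realizations. By part (c), such a variable cannot be a function of past prices and of fundamentals, even future fundamentals. It would itself be a sunspot.

The preferences are specially chosen, and we do not claim that the example survives perturbation. We also do not treat the other two applications in DGMM, which are the economy with infinitely lived agents and discounted stochastic games.

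## 8. Conclusion

Randomization enters the theory of ergodic Markov equilibrium as a way to obtain convexity. We have shown that it is more than a device of proof. Smoothness, strict concavity, time separability, positive endowments and well-behaved shocks do not together guarantee a stationary equilibrium driven by fundamentals. In our economy a modeler can have stationarity or can exclude sunspots, but cannot do both.

## Appendix A: Proof of Proposition 1

Each $W_j^N$ is continuous and nonnegative, so $W^N=\sum_jW_j^N$ is lower semicontinuous. Summing (1) over $j$ and integrating gives, for every $h$ and $w$,
$$
\int W^{N+1}\big(h*(w,a)\big)\,\nu(da)=1+\tfrac12W^N(h). \tag{6}
$$
By induction, the decreasing compact sets $\{W^N\le2\}$ are nonempty. Their intersection is $K$, which is therefore nonempty and compact.

By monotone convergence, (1) and (6) also hold without superscripts. If $h\in K$ and $\iota(w)=z$, the average of $W(h*(w,a))$ over $a$ is at most two. Hence $R(h,z)\ne\emptyset$. The graph of $R$ is closed because $K$ is closed and $\iota$ is continuous.

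Now take a stationary process as in the statement. Iterating (1) gives
$$
2\ge W_j(h_n)\ge2^{-j}\prod_{t=1}^n\tfrac12f_j(h_{t-1},z_t,a_t).
$$
Take logarithms and expectations, divide by $n$, and let $n\to\infty$. This yields
$$
\mathbb E\log f(h_0,z_1,a_1)\le\log2 \tag{7}
$$
for every $f=f_j$. Each forecast rule is bounded away from zero, so density extends (7) to all forecast rules.

Let $\mu$ be the law of $(h_0,z_1,a_1)$. Let $\mu'$ be the product of the law of $(h_0,z_1)$ with $\nu$. It suffices to prove $\mu\ll\mu'$.

If this fails, inner regularity gives a compact set $X$ with $\mu(X)>0=\mu'(X)$. Choose continuous functions $0\le\phi_n\le1$ decreasing to the indicator of $X$. For $M>0$, apply (7) to
$$
f(h,z,a)=\frac{1+M\phi_n(h,z,a)}{1+M\int\phi_n(h,z,a')\,\nu(da')}.
$$
The denominator tends to one for almost every $(h,z)$, because $\mu'(X)=0$. Bounded convergence gives $\mu(X)\log(1+M)\le\log2$. This is false for large $M$. ∎

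## Appendix B: Proof of Proposition 2

Since $\pi$ is not a point mass, there are $z_-<z_+$ with
$$
\kappa=\min\{\pi[0,z_-],\ \pi[z_+,1]\}>0.
$$

**The ladder.** For $n\ge1$, choose a finite $1/n$-dense subset $K_n$ of $K$. Put
$$
T_0=\{0\},\qquad T_n=\tfrac n{n+1}K_n,\qquad T=\bigcup_{n\ge0}T_n.
$$
Let $k(\tau)=\tau/|\tau|$ for $\tau\in T\setminus\{0\}$, and choose $k(0)\in K$ arbitrarily.

Every point of $T$ is isolated. We can therefore choose pairwise disjoint closed balls $B_\tau$ centered at the points $\tau\in T$, with radii $0<r_\tau\le1/(2n+2)$ for $\tau\in T_n$. These balls lie in the open disk. Every point of $B_\tau$ is within $2/(n+1)$ of $k(\tau)$, so the family is locally finite in $D\setminus K$.

**The next rung.** Fix $\tau\in T_n$. Partition $[0,1]$ at points $0=c_0<\dots<c_l=1$, with mesh at most $1/(n+1)$ and with no interior cut point an atom of $\pi$. For each $j\ge1$, choose $k_j\in K_{n+1}$ within $1/(n+1)$ of $R(k(\tau),c_j)$.

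Take the step function equal to $\frac{n+1}{n+2}k_j$ on the $j$th interval. Make it continuous by linear interpolation on sufficiently small neighborhoods of the interior cut points. The resulting function $g_\tau:[0,1]\to D$ satisfies
$$
\pi\{z:g_\tau(z)\notin T_{n+1}\}\le\kappa\,2^{-n-2}/C \tag{8}
$$
and
$$
\operatorname{dist}\Big(g_\tau(z),\ \operatorname{conv}\bigcup_{|c-z|\le2/(n+1)}R(k(\tau),c)\Big)\le\frac2{n+1}. \tag{9}
$$

**The correspondence.** By Urysohn's lemma there is a continuous $\psi:[0,\infty)\times[0,1]\to[0,1]$ such that

- $\psi(\rho,z)=1$ if $\rho=0$, or if $\rho\le\frac12$ and $z\ge z_+$;
- $\psi(\rho,z)=0$ if $\rho\ge1$, or if $\rho\ge\frac12$ and $z\le z_-$.

For $y\in D\setminus K$, define
$$
\Lambda(y,z)=\begin{cases}\psi(|y-\tau|/r_\tau,\,z)\,g_\tau(z)&\text{if }y\in B_\tau,\\ 0&\text{if }y\text{ lies in no ball.}\end{cases}
$$
This map is continuous, because it vanishes on the boundaries of a locally finite family of balls. Set
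$$
\Gamma(y,z)=\{\Lambda(y,z)\}\ \ (y\notin K),\qquad \Gamma(k,z)=\operatorname{conv}\big(\{0\}\cup R(k,z)\big)\ \ (k\in K).
$$
The values are nonempty, compact and convex. Property (i) holds because points of the circle are extreme points of $D$.

**The graph is closed.** Only sequences $(y_j,z_j)\to(k,z)$ with $k\in K$ need checking. Fix $\delta>0$ and let $N_\delta$ be the $\delta$-neighborhood of $\Gamma(k,z)$. This set is convex and contains $0$. By upper hemicontinuity, $R(k',z')\subset N_\delta$ for all $(k',z')$ near $(k,z)$.

Hence $\Gamma(y_j,z_j)\subset N_\delta$ for large $j$ whenever $y_j$ lies in $K$ or in no ball. Along indices with $y_j\in B_{\tau_j}$, the level of $\tau_j$ tends to infinity and $k(\tau_j)\to k$. By (9), $g_{\tau_j}(z_j)\in N_{2\delta}$ eventually, and so $\Lambda(y_j,z_j)\in N_{2\delta}$. Since $\delta$ is arbitrary, the graph is closed.

**Transience.** Suppose $y_0\notin K$. There are two cases.

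- If $|y_0-\tau|\le r_\tau/2$ for some $\tau$, then $y_1=g_\tau(z_1)$ whenever $z_1\ge z_+$.
- Otherwise, $y_1=0$ whenever $z_1\le z_-$.

In both cases, Assumption 1 and (8) give $\Pr(y_1\in T\mid\mathcal F_0)\ge\kappa/(2C)$.

If $y_t=\tau\in T_n$, then $y_{t+1}=g_\tau(z_{t+1})$. By Assumption 1 and (8), this lies in $T_{n+1}$ except with conditional probability at most $2^{-n-2}$. So from any point of $T$, the process climbs one level at every later date with probability at least $1/2$. Therefore
$$
\Pr\big(y_1\in T,\ y_t\ne y_1\text{ for all }t>1\big)\ge\frac{\kappa}{4C}\Pr(y_0\notin K).
$$
For a stationary process the left side is zero, by Poincaré recurrence applied to each point of the countable set $T$. This proves (ii). ∎

## Appendix C: Construction of the Preferences

### C.1 Proof of Lemma 1

Choose a smooth convex $\varphi$ that is zero on $(-\infty,0]$, is positive on $(0,\infty)$, and has derivative one on $[1,\infty)$.

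Enumerate the triples $(\alpha_j,\beta_j,O_j)$ in which $\alpha_j\in\mathbb Q^2$, $\beta_j\in\mathbb Q$, $O_j\subset\mathbb R^3$ is a rational open ball, and
$$
\alpha_j\cdot y\le\beta_j\quad\text{whenever }v\in O_j\text{ and }y\in\tilde\Gamma(v).
$$
Let $\omega_j\ge0$ be smooth and positive exactly on $O_j$. Put $G_j=\omega_j(v)\,\varphi(\alpha_j\cdot y-\beta_j)$. Then $|\xi\cdot\nabla G_j|\le C_j(1+|y|)$ for some constant $C_j$.

Choose $\epsilon_j>0$ so that $\epsilon_jC_j\le2^{-j}$, and so that all derivatives of $\epsilon_jG_j$ of order at most $j$ are bounded by $2^{-j}$ on $\{|\xi|\le j\}$. Define
$$
G=\varphi(|y|^2-1)+\sum_{j\ge1}\epsilon_jG_j .
$$
This function is smooth, nonnegative and convex in $y$. It vanishes when $y\in\tilde\Gamma(v)$.

If $y\notin\tilde\Gamma(v)$, a rational line strictly separates $y$ from $\tilde\Gamma(v)$. By upper hemicontinuity it also separates $y$ from $\tilde\Gamma(v')$ for all $v'$ near $v$. Hence some $G_j(y,v)$ is positive.

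Finally, the first term of $G$ contributes $2|y|^2\varphi'(|y|^2-1)\ge|y|^2-2$ to $\xi\cdot\nabla G$. The series contributes at least $-1-|y|$. ∎

### C.2 Proof of Lemma 2

Write any index in (3) as $E=b+q$, where $q$ is smooth on the closure of $\Delta$. Uniformly on that compact set, $\nabla^2q+2\nabla q\nabla q^{\top}$ equals $-\eta I+O(\eta^2)$ for the young and $-\eta^2I+O(\eta^4)$ for the old. It is therefore negative definite for small $\eta$.

The function $e^{2b}=\prod_k\chi(p_k)^{1/6}$ is concave, so $\nabla^2b+2\nabla b\nabla b^{\top}\preceq0$. Since $\nabla E\nabla E^{\top}\preceq2\nabla b\nabla b^{\top}+2\nabla q\nabla q^{\top}$, we obtain
$$
\nabla^2E+\nabla E\nabla E^{\top}\prec0 .
$$
Thus $e^E$ has a negative definite Hessian on $\Delta$. Also, $E$ is bounded above and tends to $-\infty$ at the boundary.

Let $L$ be the extension in the lemma. Then $e^L$ is homogeneous of degree one, and its Hessian at $p$ is negative semidefinite with kernel spanned by $p$. Since $p\cdot\nabla L=1$, the matrix
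$$
\nabla^2L=e^{-L}\,\nabla^2e^L-\nabla L\nabla L^{\top}
$$
is negative definite. Along each coordinate half-line $e^L$ is positive and strictly concave, so $\nabla L\gg0$.

For $c\gg0$, define
$$
u(c)=\min_{p\gg0}\{p\cdot c-L(p)\}-1 .
$$
The objective is strictly convex and tends to infinity both at the boundary of the orthant and at infinity. Its unique minimizer solves $\nabla L(p)=c$. Hence $\nabla L$ is a diffeomorphism of $\mathbb R^6_{++}$, and $\nabla u=(\nabla L)^{-1}$. It follows that $u$ is smooth, with a positive gradient and a negative definite Hessian. Moreover $u(\lambda c)=u(c)+\log\lambda$.

The bundle $c=x\nabla L(p)=\nabla L(p/x)$ costs $x$ and satisfies $\nabla u(c)=p/x$. It is therefore the demand, and its utility is $\log x-L(p)$. ∎

**Boundary behavior.** Concavity gives $\chi(r)\ge12r$ for $r\le1/12$, so $L(\mathbf 1+\lambda e_k)\to\infty$ as $\lambda\to\infty$. The definition of $u$ then shows that $u(c)\to-\infty$ as $c$ approaches a bundle with $c_k=0$.

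If utilities continuous on the closed orthant are wanted, replace $u$ by $g(e^u)$. Here $g$ is smooth, increasing and strictly concave, is finite at zero, and agrees with $\log$ above a sufficiently small level. Indirect utility remains concave in $x$ and is unchanged for $x\ge1/2$. All optimal expenditures in Appendix D exceed $1/2$, so the equilibria are the same.

## Appendix D: Characterization of Equilibrium

### D.1 Proof of Proposition 3

**The price of the tree.** Young agent $i$ has income $I_i=p_{i,t}+2+\varepsilon\gamma_iz_t>3/2$, and $\sum_iI_i=13$. In equilibrium $Q_t>0$, since otherwise demand for the tree is unbounded. Also $Q_t\le13$, since the young must buy it.

Put $\rho=Q_t/(Q_{t+1}+5)$, the inverse of the gross return. Goods prices enter indirect utility additively. Their contribution is finite in equilibrium, because the old spend at least one and consume at most total supply. Saving $\sigma_i=Q_t\theta_{i,t}$ therefore maximizes $\log(I_i-\sigma)+\mathbb E_t\log(1+\sigma/\rho)$. The derivative of this objective is
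$$
-\frac1{I_i-\sigma}+\mathbb E_t\frac1{\sigma+\rho}. \tag{10}
$$
It is negative for $\sigma\ge I_i/2$. Hence $Q_t=\sum_i\sigma_i<13/2$, and so $\rho<13/10<I_i$. The derivative is then positive at zero, and it vanishes at the optimum.

Let $\underline Q$ and $\overline Q$ be the infimum and supremum over dates of the essential bounds of $Q_t$. Setting (10) to zero gives
$$
\frac{Q_t}{\overline Q+5}\le I_i-2\sigma_i\le\frac{Q_t}{\underline Q+5}.
$$
Summing over $i$ and solving for $Q_t$ yields
$$
\Phi(\underline Q)\le Q_t\le\Phi(\overline Q),\qquad \Phi(x)=\frac{13(x+5)}{2x+16}.
$$
On $[0,\infty)$ the slope of $\Phi$ lies in $(0,1/3)$, and $\Phi(5)=5$. Thus $\overline Q\le\Phi(\overline Q)$ implies $\overline Q\le5$, and $\underline Q\ge\Phi(\underline Q)$ implies $\underline Q\ge5$.

So $Q_t=5$ and $\rho=1/2$. Since $m_{i,t}=I_i+1/2$, (10) gives the stated expenditure and portfolio. Conversely, these choices are optimal when $Q\equiv5$. They clear the market for the tree because $\sum_im_{i,t}=16$.

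**The goods markets.** Old agent $i$ spends $n_i=1+10\theta_{i,t-1}$. The young spend $8$ in total and the old spend $16$, so aggregate demand has value $24$. It equals $24\cdot\mathbf 1$ exactly when it is proportional to $\mathbf 1$, that is, orthogonal to the tangent space of $\Delta$. By Lemma 2 this condition is
$$
\sum_i\tfrac12m_{i,t}\nabla E_i+\sum_in_i\nabla\bar E_i=0,
$$
with gradients taken in $\xi$.

By (2) and $\varepsilon=\eta/300$,
$$
\sum_im_{i,t}V_i=\xi_t+\eta\,(0,0,0,0,z_t),\qquad J\sum_in_iV_i=\left(0,0,\tfrac12y_{t-1},0\right).
$$
The young therefore contribute
$$
8\nabla b+8\eta^2\left[(0,0,0,0,z_t)+2\xi_t-(0,v_t)-\nabla G\right],
$$
and the old contribute
$$
16\nabla b+8\eta^2\left[\left(0,0,\tfrac12y_{t-1},0\right)-2\xi_t\right].
$$
Their sum vanishes exactly when (4) holds. ∎

### D.2 Proof of Proposition 4

Drop the date subscript. Since $b$ is concave and maximal at the origin, $\xi\cdot\nabla b\le0$. Take the inner product of (4) with $\xi$ and use Lemma 1:
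$$
|\xi|^2-(1+|d|)\,|\xi|-3\le0 .
$$
This implies $|\xi|\le|d|+3\le\frac12|y_{t-1}|+4$.

If $|y_{t-1}|\le8$, then $|\xi|\le8$ and $\nabla b(\xi)=0$. The first two coordinates of (4) say that $\nabla_yG=0$. By convexity, $y$ minimizes $G(\cdot,v)$. The minimum is zero because $\tilde\Gamma(v)\ne\emptyset$, so $y\in\tilde\Gamma(v)$. Then $\xi$ is a global minimizer of $G$, which gives $\nabla G(\xi)=0$. The last three coordinates of (4) now give $v=d$.

Conversely, suppose $v=d$ and $y\in\tilde\Gamma(d)$. Then $|\xi|^2\le18$, so $\xi$ is a price at which $\nabla b=\nabla G=0$, and (4) holds. ∎

## Appendix E: Proof of Corollary 1

By Proposition 4 and induction, (5) holds at all dates and $|\xi_t|\le3/2$. The sequences $(z_t,\xi_t)_{t\ge0}$ that obey this bound, and obey (5) for $t\ge1$, form a compact shift-invariant set. The empirical distributions therefore have limit points, and each is a stationary law on that set.

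Let $g$ be a continuous function of $k+1$ consecutive pairs $(z,\xi)$, and let $\phi$ be continuous on $Z$. The variables
$$
g(z_t,\xi_t,\dots,z_{t+k},\xi_{t+k})\,\big[\phi(z_{t+k+1})-P\phi(z_{t+k})\big]
$$
are bounded martingale differences. Their time averages tend to zero almost surely, simultaneously for all $k$ and for countable dense families of $g$ and $\phi$.

Since $P\phi$ is continuous, these expressions have mean zero under every limit law. Under such a law, the shock therefore has transition kernel $P$ relative to the natural filtration of $(z_t,\xi_t)$. After extension to negative dates, Propositions 3 and 4 show that it is the law of a stationary equilibrium. ∎
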